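\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{The complexity of recognizing strongly chordal digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is strongly chordal if some ordering of its vertices makes its adjacency matrix $\Gamma$-free. Hell, Hern\'andez-Cruz, Huang and Lin recognized these digraphs in polynomial time among symmetric digraphs and among tournaments, and left the general problem open. We prove that it is NP-complete, even for planar balanced digraphs of maximum degree three, and even for reflexive digraphs with a simple ordering. We solve the general problem in time $8^n n^{O(1)}$, which is optimal up to the base under the Exponential Time Hypothesis. We also extend polynomial recognition from tournaments to all semicomplete digraphs with possible loops, and show that the characterization previously stated for balanced digraphs is false.
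\end{abstract}

\section{Background and definitions}

Several classical graph classes can be defined by a vertex ordering that keeps a small pattern out of the adjacency matrix. Such a definition makes sense for digraphs too, and efficient recognition often survives the passage. This is so for chordal digraphs \cite{HR,MT} and for adjusted interval digraphs \cite{FHHR}. We show that strong chordality behaves differently.

The relevant pattern is
$\Gamma=\left[\begin{matrix}1&1\\1&0\end{matrix}\right]$.
A $0,1$ matrix can be freed of $\Gamma$ submatrices by independent row and column permutations exactly when it is {\em totally balanced}, that is, when no submatrix is the bi-adjacency matrix of a cycle of length at least six \cite{AF,HKS}. This can be tested in polynomial time \cite{Lub}. When the matrix is symmetric with $1$'s on the diagonal, one permutation can serve for both rows and columns, and the resulting graphs are Farber's strongly chordal graphs \cite{Far}.

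Our digraphs may have loops and pairs of opposite arcs. A vertex is {\em reflexive} if it carries a loop, and a digraph is reflexive if all its vertices are. We write $u\to v$ when $uv$ is an arc. A {\em $\Gamma$-quadruple} is a quadruple $(a,b;c,d)$ of vertices with
\[ a\to c,\qquad a\to d,\qquad b\to c,\qquad b\not\to d. \]
Necessarily $a\ne b$ and $c\ne d$, but other coincidences are allowed. An ordering {\em violates} the quadruple if $a<b$ and $c<d$. A linear ordering of the vertices that violates no $\Gamma$-quadruple is {\em strong}, and a digraph with a strong ordering is {\em strongly chordal}. Each of the following conditions restates that $<$ is strong.
\begin{itemize}
\item[(R)] If $a<b$ have a common out-neighbour $c$, then every out-neighbour $d>c$ of $a$ is an out-neighbour of $b$.
\item[(C)] If $c<d$ have a common in-neighbour $a$, then every in-neighbour $b>a$ of $c$ is an in-neighbour of $d$.
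\end{itemize}
In particular, reversing all arcs does not change the strong orderings.

Strongly chordal digraphs were introduced by Hell, Hern\'andez-Cruz, Huang and Lin \cite{HHHL}. They call a vertex $v$ {\em simple} if $u\to v\to w$ always implies $u\to w$, the sets $N^+(u)$ with $u\in N^-(v)$ form a chain under inclusion, and so do the sets $N^-(w)$ with $w\in N^+(v)$. In a {\em simple ordering}, each vertex is simple once its predecessors are deleted. For symmetric digraphs they proved that strong chordality is equivalent to total balance of the adjacency matrix, and to the existence of a simple ordering \cite[Theorem 1]{HHHL}. They also listed the forbidden induced subgraphs \cite[Theorem 3]{HHHL}, and described the strongly chordal tournaments with possible loops. They left open whether strongly chordal digraphs can be recognized in polynomial time.

To our knowledge this question has not been answered since. Later work treats a companion pattern for symmetric matrices \cite{HHL} and labeling schemes for strongly chordal digraphs \cite{CJ}. For graphs, avoiding ordered patterns on three vertices is a polynomial problem \cite{HMR}, while avoiding a single $2$-connected non-complete pattern is NP-complete \cite{KN}. Neither theorem covers $\Gamma$, which amounts to a family of ordered digraphs on up to four vertices, some of them oriented paths.

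We prove that recognition is NP-complete. This holds for planar balanced digraphs with four levels and maximum degree three (Theorem~\ref{hard}), whereas three levels or maximum degree two give polynomial problems. Balanced digraphs are listed as a polynomial case in \cite{HHHL}, and we give a ten-vertex counterexample to the characterization stated there. The problem is also NP-complete for reflexive digraphs that satisfy all the other conditions of \cite[Theorem 1]{HHHL} (Theorem~\ref{refl}).

We then ask how fast the general problem can be solved. Trying all orderings takes time $2^{\Theta(n\log n)}$. Under the Exponential Time Hypothesis (ETH), that much time is needed to optimize over arbitrary ordering constraints of arity four \cite{KG}. We show, however, that all strong orderings of a digraph are described by at most $8^{n-1}$ partial orders (Theorem~\ref{exact}), and deduce that under ETH the complexity of recognition is $2^{\Theta(n)}$. Finally, we give a polynomial algorithm for semicomplete digraphs with possible loops (Theorem~\ref{semi}).

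\section{Balanced digraphs}

A digraph $D$ is {\em balanced with $k$ levels} if its vertices are partitioned into $V_1,\dots,V_k$ so that every arc goes from some $V_i$ to $V_{i+1}$. Let $G_i$ be the undirected bipartite graph formed by the arcs from $V_i$ to $V_{i+1}$. The $\Gamma$-quadruples $(a,b;c,d)$ of $D$ correspond to the induced paths $bcad$ of the graphs $G_i$. Hence an ordering is strong if and only if
\begin{equation}\label{p4}
x_1<x_3 \ \text{ or }\ x_4<x_2\qquad\text{for each induced path $x_1x_2x_3x_4$ of each $G_i$.}
\end{equation}
This condition only compares vertices of the same level.

\begin{lemma}\label{path}
Let $<$ be a strong ordering and let $x_1x_2\dots x_m$, $m\ge3$, be an induced path in some $G_i$. If $x_3<x_1$, then $x_m<x_{m-2}$. In particular, if $m=5$, then $x_3$ is not the first of $x_1,x_3,x_5$.
\end{lemma}

\begin{proof}
By \eqref{p4}, $x_{j+2}<x_j$ implies $x_{j+3}<x_{j+1}$.
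\end{proof}

\begin{lemma}\label{tree}
Suppose that in a rooted tree every vertex of depth at least two precedes its grandparent. Then every path $x_1x_2x_3x_4$ of the tree has $x_1<x_3$ or $x_4<x_2$.
\end{lemma}

\begin{proof}
By symmetry, assume $x_3$ is the parent of $x_2$. Then $x_3$ is the grandparent of $x_1$.
\end{proof}

It is stated in \cite[Section 5]{HHHL} that a balanced digraph is strongly chordal whenever no $G_i$ has an induced cycle of length at least six. The argument there orders the graphs $G_i$ independently, although $G_{i-1}$ and $G_i$ must use the same ordering of $V_i$.

\begin{proposition}
There is a balanced digraph with three levels and ten vertices which is not strongly chordal, although $G_1$ and $G_2$ are paths.
\end{proposition}

\begin{proof}
Take $V_1=\{s,s',s''\}$, $V_2=\{1,2,3,4\}$ and $V_3=\{t,t',t''\}$. Let $G_1$ be the path $1\,s\,2\,s'\,3\,s''\,4$, and $G_2$ the path $2\,t\,1\,t'\,4\,t''\,3$. In a strong ordering, the first vertex of $V_2$ is neither $2$ nor $3$ by Lemma~\ref{path} applied to $G_1$, and neither $1$ nor $4$ by the same lemma applied to $G_2$.
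\end{proof}

The consequence drawn in \cite{HHHL}, that oriented trees are strongly chordal, remains true by Lemma~\ref{tree}. For balanced digraphs in general we have the following result, in which planarity and degree refer to the underlying graph.

\begin{theorem}\label{hard}
Recognizing strongly chordal digraphs is NP-complete, even for planar balanced digraphs with four levels and maximum degree three.
\end{theorem}

Membership in NP is clear. Call a CNF formula {\em reduced} if each clause has two or three literals, on distinct variables, and each variable occurs both positively and negatively. Removing tautologies, repetitions, unit clauses and pure literals either decides a 3-SAT instance or turns it into a reduced formula that is no larger. Satisfiability is NP-complete for reduced formulas that have a planar variable-clause incidence graph and three occurrences of each variable \cite{DJPSY}. (This follows from planar 3-SAT \cite{Lic} on replacing each variable by a ring of copies $x_i$, one per occurrence, linked by the clauses $\bar x_i\vee x_{i+1}$.)

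From a reduced formula $\Phi$ we build a balanced digraph $D_\Phi$. Let $x$ range over the variables, $C$ over the clauses, and $o$ over the occurrences of literals in clauses. The levels are
\[ V_1=\{p_o\}\cup\{q_x\},\quad V_2=\{a_o,b_o\},\quad V_3=\{c_o,d_o\},\quad V_4=\{w_o\}\cup\{z_C\}. \]
The edges, each directed towards the higher level, are as follows (see Figure~\ref{fig}).
\begin{itemize}
\item $G_1$ contains all edges $p_oa_o$. For each of the two literals of a variable $x$, with occurrences listed as $o_1,\dots,o_k$, it also contains the path
$p_{o_1}b_{o_1}p_{o_2}b_{o_2}\dots p_{o_k}b_{o_k}q_x$.
Thus $G_1$ is a forest with one tree $T_x$ for each variable.
\item $G_2$ consists of the disjoint paths $b_oc_oa_od_o$.
\item For each clause $C$, with occurrences listed cyclically as $o_1,\dots,o_r$, the graph $G_3$ contains the paths $c_{o_i}w_{o_i}d_{o_{i+1}}z_C$, with subscripts modulo $r$. Thus $G_3$ is a forest with one tree $T_C$ for each clause.
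\end{itemize}
Every vertex has degree at most three, and the number of vertices is linear in the number of clauses.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=0.92,every node/.style={inner sep=1.5pt,font=\small}]
\foreach \l/\i/\x/\y in {p/1/0/0,b/1/1/0,p/2/2/0,b/2/3/0,b/3/5/0,p/3/6/0,a/1/0/1,c/1/1/1,a/2/2/1,c/2/3/1,a/3/6/-1,c/3/5/-1}
  \node (\l\i) at (\x,\y) {$\l_{\i}$};
\node (q) at (4,0) {$q_x$};
\foreach \u/\v in {p1/a1,p1/b1,p2/b1,p2/a2,p2/b2,q/b2,q/b3,p3/b3,p3/a3,a1/c1,b1/c1,a2/c2,b2/c2,a3/c3,b3/c3}
  \draw[->] (\u)--(\v);
\begin{scope}[xshift=9.6cm]
\node (z) at (0,0) {$z_C$};
\foreach \l/\i/\t in {d/1/0,a/1/30,c/1/60,w/1/90,d/2/120,a/2/150,c/2/180,w/2/210,d/3/240,a/3/270,c/3/300,w/3/330}
  \node (k\l\i) at (\t:1.9) {$\l_{\i}$};
\foreach \i/\j in {1/2,2/3,3/1}{
  \draw[->] (ka\i)--(kd\i); \draw[->] (ka\i)--(kc\i);
  \draw[->] (kc\i)--(kw\i); \draw[->] (kd\j)--(kw\i);
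  \draw[->] (kd\i)--(z);}
\end{scope}
\end{tikzpicture}
\caption{The pieces of $D_\Phi$ for a variable with positive occurrences $1,2$ and negative occurrence $3$, and for a clause. Occurrences are numbered separately in the two pieces.}\label{fig}
\end{figure}

\begin{lemma}\label{red}
The digraph $D_\Phi$ is strongly chordal if and only if $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $<$ be a strong ordering, and call an occurrence $o$ {\em active} if $b_o<a_o$. Consider a clause $C$ and the first vertex of $T_C$ in level $V_3$. By Lemma~\ref{path}, applied to the path $c_{o_i}w_{o_i}d_{o_{i+1}}z_Cd_{o_i}$, this vertex is not $d_{o_{i+1}}$ for any $i$. So it is some $c_o$. Then $c_o<d_o$, and \eqref{p4} gives $b_o<a_o$. Hence every clause has an active occurrence.

If $o$ and $o'$ are occurrences of opposite literals of $x$, then $T_x$ contains a path $a_op_ob_o\dots b_{o'}p_{o'}a_{o'}$. By Lemma~\ref{path}, $b_o<a_o$ implies $a_{o'}<b_{o'}$, so $o$ and $o'$ are not both active. We can therefore make every literal with an active occurrence true, and this satisfies $\Phi$.

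Conversely, fix a satisfying assignment. Root each $T_x$ at $p_{o_1}$, where $o_1$ is the first listed occurrence of the true literal of $x$. Order $V_1$ and $V_2$ by non-increasing depth, putting $b$-vertices before $a$-vertices of equal depth. By Lemma~\ref{tree}, condition \eqref{p4} holds in $G_1$. If $o$ is an occurrence of a true literal, then $a_o$ and $b_o$ are both children of $p_o$, so $b_o<a_o$.

Order $V_3$ and $V_4$ one clause at a time. Rotate the list of a clause $C$ so that $o_1$ is true. Put
\[ c_{o_1}<d_{o_2}<c_{o_2}<\dots<d_{o_r}<c_{o_r}<d_{o_1}, \]
and put all $w_{o_i}$ before $z_C$. If $T_C$ is rooted at $d_{o_1}$, then the grandparent of $c_{o_i}$ is $d_{o_{i+1}}$, that of $d_{o_i}$ with $i\ne1$ is $d_{o_1}$, and that of $w_{o_i}$ with $i\ne r$ is $z_C$. So \eqref{p4} holds in $G_3$ by Lemma~\ref{tree}. It holds in $G_2$ because $b_{o_1}<a_{o_1}$, and $d_{o_i}<c_{o_i}$ for $i\ne1$.
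\end{proof}

\begin{lemma}
If $\Phi$ has a planar incidence graph and each variable occurs three times, then the lists of occurrences can be chosen, in polynomial time, so that $D_\Phi$ is planar.
\end{lemma}

\begin{proof}
Embed the incidence graph in the plane. Since each variable has degree three, the occurrences of each literal are consecutive around it. List them clockwise, and list the occurrences in each clause counterclockwise.

The piece of a variable $x$ consists of $T_x$ and the edges $a_oc_o$, $b_oc_o$ for the occurrences $o$ of $x$. Draw the two paths ending at $q_x$ on a horizontal line, with the positive one on the left. Draw the square $p_oa_oc_ob_o$ above the line if $o$ is positive, and below it otherwise. A clockwise walk around the outer face meets the edges $a_oc_o$ in the cyclic order given by the embedding, and traverses each from $a_o$ to $c_o$.

The piece of a clause $C$ is the cycle $d_{o_1}a_{o_1}c_{o_1}w_{o_1}d_{o_2}\dots w_{o_r}d_{o_1}$, drawn counterclockwise, with $z_C$ and its edges inside. Now a counterclockwise walk meets the edges $a_oc_o$ in the order given by the embedding, and traverses each from $a_o$ to $c_o$.

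The digraph $D_\Phi$ arises from the pieces by identifying the two copies of each edge $a_oc_o$. Since these copies are traversed in opposite rotational senses, the identifications can be made along the edges of the incidence graph without crossings.
\end{proof}

Theorem~\ref{hard} follows from the last two lemmas.

Both numerical bounds in the theorem are best possible, unless P $=$ NP. If the maximum degree is two, a vertex with one in-neighbour and one out-neighbour can occur in a $\Gamma$-quadruple only as $b$ or $d$. Placing all such vertices first satisfies every quadruple containing one of them. The other vertices are sources or sinks, so it remains only to test one matrix for total balance.

For three levels, call $v\in X\subseteq V_2$ a {\em nest vertex} of $X$ if the sets $N^+(u)\cap X$ with $u\to v$ form a chain, and the sets $N^-(u)\cap X$ with $v\to u$ form a chain. The usual lexicographic argument for totally balanced matrices \cite{AF,HKS} gives the correct characterization.

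\begin{proposition}
A balanced digraph with three levels is strongly chordal if and only if every nonempty subset of $V_2$ has a nest vertex. This can be tested in polynomial time.
\end{proposition}

\begin{proof}
By (R) and (C), the first vertex of $X$ in a strong ordering is a nest vertex of $X$. Conversely, suppose $V_2$ can be exhausted by repeatedly deleting a nest vertex of the remaining set, and order $V_2$ by time of deletion. In each of $V_1$ and $V_3$, put $u$ before $u'$ if the last vertex adjacent to just one of them is adjacent to $u'$, and break ties arbitrarily. Suppose $u<u'$ lie in the same level and have a common neighbour $v\in V_2$. Their neighbourhoods are nested on $\{y\in V_2:y\ge v\}$, and by our rule that of $u$ is contained in that of $u'$ there. So the ordering is strong. The deletion procedure is the required test.
\end{proof}

\section{Reflexive digraphs}

Reflexive digraphs are the closest directed relatives of Farber's graphs, so one might hope that they are easier. Recall that a {\em split graph} is one whose vertices can be partitioned into a clique and an independent set.

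\begin{theorem}\label{refl}
Recognizing strongly chordal digraphs is NP-complete for reflexive digraphs whose underlying graph is a split graph, even when a simple ordering is supplied with the input.
\end{theorem}

\begin{proof}
In $D_\Phi$, let $I=V_1\cup V_3$ and $K=V_2\cup V_4$. Form $D_\Phi^*$ by adding all loops, and both arcs between any two vertices of $K$. In a $\Gamma$-quadruple of $D_\Phi$, the vertices $a,b$ lie in one of $I,K$, and $c,d$ lie in the other. It is therefore a $\Gamma$-quadruple of $D^*_\Phi$, so every strong ordering of $D_\Phi^*$ is strong for $D_\Phi$.

Conversely, take a strong ordering of $D_\Phi$ and move $I$ in front of $K$, keeping the order within each. It remains strong for $D_\Phi$. Suppose it violates a $\Gamma$-quadruple $(a,b;c,d)$ of $D_\Phi^*$. As $b\not\to d$, one of $b,d$ lies in $I$. If $b\in I$, then $a\in I$ because $a<b$. Their common out-neighbour $c$ must lie in $K$, and then $d\in K$ because $c<d$. If $d\in I$, we get $c\in I$ and $a,b\in K$ in the same way. In both cases the quadruple is a $\Gamma$-quadruple of $D_\Phi$, a contradiction. By Lemma~\ref{red}, $D_\Phi^*$ is strongly chordal exactly when $\Phi$ is satisfiable.

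It remains to give a simple ordering. Suppose some vertices of $I$ have been deleted, and let $v\in I$ remain. Clearly $u\to v\to w$ implies $u\to w$. If $u\in K$ and $u\to v$, then $N^+(u)\supseteq K\cup\{v\}\supseteq N^+(v)$, and the first inclusion is an equality unless $u$ has another out-neighbour in $I$. The same holds with arcs reversed. So $v$ is simple provided that at most one of its in-neighbours in $K$ has another out-neighbour in $I$, and at most one of its out-neighbours in $K$ has another in-neighbour in $I$. This is the case at every step if we delete all $c_o$, then all $d_o$, then $p_{o_1},\dots,p_{o_k}$ for each literal, and then all $q_x$. What is left is the complete reflexive digraph on $K$, in which every vertex is simple.
\end{proof}

A digraph with a simple ordering is chordal, has a simple vertex in every induced subdigraph, and has a totally balanced adjacency matrix \cite[Section 3]{HHHL}. So without symmetry, the conditions that characterize strong chordality in \cite[Theorem 1]{HHHL} leave an NP-complete problem. Nor should we expect an extension of the forbidden subgraph theorem.

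\begin{corollary}
Unless NP $=$ coNP, strongly chordal digraphs are not characterized by any family of forbidden induced subdigraphs whose membership problem is in NP. The same holds within the classes of Theorems~\ref{hard} and~\ref{refl}.
\end{corollary}

\begin{proof}
Such a family would put an NP-complete problem in coNP.
\end{proof}

\section{General digraphs}

We now describe all strong orderings of an arbitrary digraph.

\begin{theorem}\label{exact}
For every digraph $D$ with $n\ge1$ vertices there is a list of at most $8^{n-1}$ partial orders on $V(D)$ such that a linear ordering is strong if and only if it extends one of them. The list can be generated in time $8^nn^{O(1)}$ and polynomial space.
\end{theorem}

The plan is to record $O(n)$ bits about a strong ordering, from which one can recover, for each $\Gamma$-quadruple, a true inequality $b<a$ or $d<c$.

A {\em trace} on $X\subseteq V(D)$ is a set of the form $N^-(v)\cap X$ with $v\in V(D)$. It is {\em proper} if it is not $X$. The {\em graph of} a family of traces on $X$ has vertex set $X$, and two distinct vertices are adjacent if some member of the family contains both.

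\begin{lemma}\label{chordal}
Let $<$ be a strong ordering of $D$, and let $H$ be the graph of a family of traces on $X$. Then the later neighbours in $H$ of any vertex form a clique, so $H$ is chordal. If $|X|\ge2$ and all traces in the family are proper, then $H$ is not complete.
\end{lemma}

\begin{proof}
By (C), the traces containing a vertex $x$ form a chain when restricted to $\{y\in X:y\ge x\}$. So if $x$ has later neighbours, a single member of the family contains $x$ and all of them. This gives the first assertion, and taking $x$ first in $X$ gives the second.
\end{proof}

Let $H_X$ be the graph of all proper traces on $X$. When $H_X$ is not complete, choose two non-adjacent vertices and an inclusion-minimal set $S_X$, possibly empty, that separates them. Let $A_X$ and $B_X$ be the components of $H_X-S_X$ containing them. By minimality, each vertex of $S_X$ has neighbours in both $A_X$ and $B_X$. We make these choices by a fixed polynomial-time rule that depends only on $D$ and $X$.

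Now fix a strong ordering $<$. By Lemma~\ref{chordal}, the sets $S_X,A_X,B_X$ are defined whenever $|X|\ge2$. Let $X^-$ be the one of $A_X,B_X$ whose last vertex is earlier, and let $X^+=X\setminus X^-$. The next lemma uses minimal separators in the manner familiar from chordal graphs \cite{Dir}.

\begin{lemma}\label{split}
Every vertex of $X^-$ precedes every vertex of $S_X$. Every proper trace on $X$ that is a final segment of $X$ is contained in $X^+$.
\end{lemma}

\begin{proof}
Let $m<m'$ be the last vertices of the two components, so that $m\in X^-$. For $s\in S_X$, take a shortest path from $m$ to $m'$ in $H_X[A_X\cup B_X\cup\{s\}]$. It passes through $s$. By Lemma~\ref{chordal}, its earliest vertex is not internal, and so is $m$. Hence $m<s$.

A final segment of $X$ that meets $X^-$ contains both $m$ and $m'$. These are non-adjacent in $H_X$, so the segment is not a proper trace.
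\end{proof}

Starting with $V(D)$, split each set $X$ with $|X|\ge2$ into $X^-$ and $X^+$. This gives a binary tree with $n$ singleton leaves and $n-1$ internal nodes. For a node $X$, let $\mathcal F(X)$ consist of those nodes among $X,X^+,X^{++},\dots$ that are final segments of $X$. It is a chain with largest member $X$.

\begin{lemma}\label{stack}
The chains $\mathcal F(X)$ have the following properties.
\begin{enumerate}
\item Every nonempty trace on $X$ that is a final segment of $X$ belongs to $\mathcal F(X)$.
\item For an internal node $X$, the chain $\mathcal F(X)$ is obtained from $\mathcal F(X^+)$ by deleting its $\delta(X)$ largest members, for some $\delta(X)\ge0$, and adding $X$.
\item The sum of $\delta(X)$ over all internal nodes is at most $n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\neq X$ be a nonempty trace and a final segment of $X$. By Lemma~\ref{split}, it is a trace on $X^+$ and a final segment of $X^+$. By induction $F\in\mathcal F(X^+)$, and hence $F\in\mathcal F(X)$. This proves the first statement.

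Clearly $\mathcal F(X)\setminus\{X\}\subseteq\mathcal F(X^+)$. If a member of $\mathcal F(X^+)$ is a final segment of $X$, then so is each smaller member. This proves the second statement, with $\delta(X)=|\mathcal F(X^+)|+1-|\mathcal F(X)|$.

The tree decomposes into maximal paths $X_0,X_1,\dots,X_k$ with $X_{i+1}=X_i^+$, each ending in a leaf. Over the $k$ internal nodes of such a path, the values of $\delta$ telescope to $k+1-|\mathcal F(X_0)|\le k$. This proves the third statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
A {\em code} consists of $n-1$ bits and $n-1$ non-negative integers with sum at most $n-1$. There are
\[ 2^{n-1}\binom{2n-2}{n-1}\le 8^{n-1} \]
codes. The code of a strong ordering records, for each internal node $X$ in preorder, whether $X^-=A_X$, and the number $\delta(X)$.

Given any code, we try to rebuild the tree from the root downwards using the bits, and then the chains $\mathcal F(X)$ from the leaves upwards using the integers. We discard the code if we meet a complete graph $H_X$ with $|X|\ge2$, or are asked to delete more members than a chain has. Otherwise let $P_0$ consist of all pairs
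\[ (x,s)\ \text{ with } x\in X^-,\ s\in S_X,\qquad\text{and}\qquad (x,y)\ \text{ with } x\in X\setminus F,\ y\in F, \]
where $X$ is an internal node and $F\in\mathcal F(X)$. Obtain $P$ from $P_0$ by adding $(d,c)$ for each $\Gamma$-quadruple $(a,b;c,d)$ with $(b,a)\notin P_0$. If $P$ is acyclic, put its transitive closure on the list, reading $(x,y)$ as ``$x$ precedes $y$''. This takes polynomial time for each code. By construction, every linear extension of a listed order is strong.

Conversely, let $<$ be strong, and let $P$ come from its code. Then $<$ contains $P_0$, by Lemma~\ref{split} and the definition of $\mathcal F(X)$. Let $(a,b;c,d)$ be a $\Gamma$-quadruple with $(b,a)\notin P_0$. We must show that $d<c$. Let $X$ be the smallest node containing both $a$ and $b$, so that one of them lies in $X^-$ and the other in $X^+$.

If the trace $N^-(c)\cap X$ is proper, then $ab$ is an edge of $H_X$, and its end in $X^+$ lies in $S_X$. Thus $P_0$ contains $(a,b)$ or $(b,a)$, and so it contains $(a,b)$. Hence $a<b$, and therefore $d<c$.

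Otherwise $X\subseteq N^-(c)$. Suppose that $c<d$. By (R), the trace $F=N^-(d)\cap X$ is a final segment of $X$. It contains $a$ but not $b$. Lemma~\ref{stack} gives $F\in\mathcal F(X)$, so $(b,a)\in P_0$, a contradiction.

Thus $<$ contains $P$. In particular $P$ is acyclic, and $<$ extends a listed order.
\end{proof}

\begin{corollary}\label{eth}
Strongly chordal digraphs can be recognized in time $8^nn^{O(1)}$ and polynomial space. Under ETH they cannot be recognized in time $2^{o(n)}$, even among reflexive digraphs, or among balanced digraphs with four levels and maximum degree three.
\end{corollary}

\begin{proof}
A digraph is strongly chordal exactly when its list is nonempty. Under ETH, 3-SAT with $m$ clauses has no $2^{o(m)}$ algorithm \cite{IPZ}, and the digraphs $D_\Phi$ and $D_\Phi^*$ have $O(m)$ vertices.
\end{proof}

\section{Semicomplete digraphs}

A digraph is {\em semicomplete} if any two distinct vertices are joined by at least one arc. Loops are arbitrary, so this class contains all the tournaments considered in \cite{HHHL}.

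\begin{theorem}\label{semi}
There is a polynomial-time algorithm that finds a strong ordering of a semicomplete digraph with possible loops, or reports that none exists.
\end{theorem}

We build the ordering from left to right. We will show that polynomially many initial segments suffice, and that each can constrain the remaining vertices in only polynomially many ways. Both facts rest on the next lemma.

\begin{lemma}\label{three}
Let $D$ be semicomplete, and suppose $D[W]$ is strongly chordal. Then there is a set $Z\subseteq W$ with $|Z|\le3$ such that any two distinct vertices of $W\setminus Z$ have a common out-neighbour in $W$.
\end{lemma}

\begin{proof}
Let $J$ be the graph on $W$ in which distinct vertices are adjacent if they have no common out-neighbour in $W$. By Lemma~\ref{chordal}, applied to $D[W]$, the complement of $J$ is chordal. So $J$ has no induced $2K_2$ or $C_5$.

Moreover, $J$ has no $4$-cycle $xyx'y'$, induced or not. Indeed, as $D$ is semicomplete, we could name its vertices so that $x'\to x$ and $y'\to y$, and then by symmetry assume $x\to y$. But then $y$ is a common out-neighbour of $x$ and $y'$.

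A graph with no induced $2K_2$, $C_4$ or $C_5$ is a split graph \cite{FH}. Let $Z$ be the clique in a split partition of $J$. Since $J$ has no $4$-cycle, $|Z|\le3$.
\end{proof}

Fix an enumeration $u_1,\dots,u_n$ of $V(D)$ in which $|N^+(u_i)|+|N^-(u_i)|$ is non-increasing. Write $u_i\lhd u_j$ if $j<i$, $N^+(u_i)\subseteq N^+(u_j)$ and $N^-(u_i)\subseteq N^-(u_j)$. An ordering is {\em normal} if $x\lhd y$ implies $x<y$.

\begin{lemma}\label{normal}
Every strongly chordal digraph has a normal strong ordering.
\end{lemma}

\begin{proof}
Suppose $x\lhd y$, but $y<x$ in a strong ordering. We claim that moving $x$ to just before $y$ keeps the ordering strong. Suppose the new ordering violates $(a,b;c,d)$. Let $a'=y$ if $a=x$, and $a'=a$ otherwise; define $c'$ from $c$ in the same way. The inclusions of neighbourhoods show that $(a',b;c',d)$ is a $\Gamma$-quadruple. In particular $a'\ne b$ and $c'\ne d$, and it follows that $a'<b$ and $c'<d$ in the old ordering. This contradiction proves the claim.

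For $i=1,\dots,n$ in turn, if some $y$ with $u_i\lhd y$ precedes $u_i$, move $u_i$ to just before the first such $y$. This does not change the relative order of $u_1,\dots,u_{i-1}$, so the final ordering is normal.
\end{proof}

\begin{lemma}\label{prefix}
For a semicomplete digraph $D$, one can construct in polynomial time a family $\mathcal W$ of vertex sets that contains every initial segment of every normal strong ordering.
\end{lemma}

\begin{proof}
Let $W$ be a nonempty initial segment of a normal strong ordering with first vertex $v$. We have $V(D)=\{v\}\cup N^-(v)\cup N^+(v)$. We try all $v$, and by symmetry it suffices to list polynomially many candidates for $W\cap N^-(v)$.

Partition $N^-(v)$ into classes of vertices with equal out-neighbourhoods. By (R), the ordering of $N^-(v)$ runs through these classes one after another, by increasing out-degree. So $W\cap N^-(v)$ consists of an initial segment of one class, together with all earlier classes. We try every choice of this class. If $x\to y$ within the class, then $y\to y$, so at most one vertex of the class lacks a loop. We try both including and excluding that vertex.

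Let $X$ be the set of reflexive vertices of the class. Then $x\to y$ for all $x,y\in X$. It remains to find $W\cap X$, and we may assume $X\ne\emptyset$. Let $x_0$ be the first vertex of $X$, let $U$ be the set of all vertices before $x_0$, and let $Z\subseteq U$ be given by Lemma~\ref{three}. Divide $X$ into at most eight {\em groups} according to the value of $N^-(x)\cap Z$. We claim that the order within each group can be read off from $D$.

Let $x<y$ be in the same group. If $N^-(x)$ and $N^-(y)$ are comparable, then $x$ and $y$ are related by $\lhd$, which determines their order. Otherwise take any $p\in N^-(x)\setminus N^-(y)$ and any $q\in N^-(y)\setminus N^-(x)$, and note that $p,q\notin X$. We show that $q\not\to p$.

Since $x_0$ is a common in-neighbour of $x$ and $y$, condition (C) gives $p<x_0$, so $p\in U$. Suppose $q\in U$ as well. Neither $p$ nor $q$ is in $Z$, because $x$ and $y$ are in the same group. So $p$ and $q$ have a common out-neighbour in $U$, and it precedes both $x$ and $y$. By (R), we get $q\to x$ if $p<q$, and $p\to y$ if $q<p$. Both are false, so $x_0<q$. Since $p\not\to y$, we have $y\to p$, and hence $x_0\to p$. If $q\to p$, then $(x_0,q;p,x)$ is a violated $\Gamma$-quadruple. Thus $q\not\to p$, and so $p\to q$. The direction of the unique arc between $p$ and $q$ therefore determines the order of $x$ and $y$, which proves the claim.

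Hence $W\cap X$ is determined by $X$, by $Z$, and by the number of its vertices in each group. We try all these polynomially many choices, discarding those for which the above rule does not order each group linearly.
\end{proof}

Let $\sigma=(w_1,\dots,w_t)$ be a sequence of distinct vertices, with vertex set $W$. Write $x<_\sigma y$ if $x\in W$, and $y$ either comes later in $\sigma$ or lies outside $W$. Call $\sigma$ {\em feasible} if $<_\sigma$ violates no $\Gamma$-quadruple. With $(a,b;c,d)$ ranging over the $\Gamma$-quadruples, put
\[ Q(\sigma)=\{(d,c): a<_\sigma b,\ c,d\notin W\}\ \cup\ \{(b,a): c<_\sigma d,\ a,b\notin W\}. \]
We call $(W,Q(\sigma))$ the {\em state} of $\sigma$. An ordering of $V(D)\setminus W$ completes a feasible $\sigma$ to a strong ordering exactly when it is strong for $D-W$ and contains $Q(\sigma)$. So feasible sequences with the same state have the same completions.

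\begin{lemma}\label{states}
If $D$ is semicomplete, then the feasible sequences with a given vertex set $W$ have $O(n^6)$ different states.
\end{lemma}

\begin{proof}
If there is such a sequence, then $D[W]$ is strongly chordal, and we fix a set $Z$ as in Lemma~\ref{three}. Let $\sigma$ be any feasible sequence on $W$. Vertices $a<_\sigma b$ of $W\setminus Z$ have a common out-neighbour in $W$, so feasibility gives $N^+(a)\setminus W\subseteq N^+(b)\setminus W$. Hence the sequence of sets
\[ N^+(w_1)\setminus W,\ \dots,\ N^+(w_t)\setminus W \]
is determined by the positions of the vertices of $Z$ in $\sigma$. Together with $W$, this sequence determines the first set in the definition of $Q(\sigma)$. That set therefore takes $O(n^3)$ values. Reversing all arcs gives the same bound for the second set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{semi}]
Start with the empty sequence. In each of $n$ rounds, extend every current sequence by one vertex in all possible ways. Retain the feasible extensions whose vertex set is in $\mathcal W$, keeping just one for each state. By Lemmas~\ref{prefix} and~\ref{states}, this takes polynomial time. Any sequence that survives the last round is a strong ordering.

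Conversely, if $D$ is strongly chordal, it has a normal strong ordering $v_1,\dots,v_n$ by Lemma~\ref{normal}. We claim that after round $t$, some retained sequence is completed to a strong ordering by $v_{t+1},\dots,v_n$. This is clear for $t=0$. If it holds for $t<n$, then appending $v_{t+1}$ gives a feasible sequence with vertex set $\{v_1,\dots,v_{t+1}\}\in\mathcal W$. The sequence retained for its state has the same completions. So the claim holds for all $t$, and some sequence survives the last round.
\end{proof}

\section{Conclusions}

In matrix terms, it is NP-complete to decide whether a square $0,1$ matrix can be made $\Gamma$-free by a simultaneous permutation of its rows and columns. This holds even for totally balanced matrices with $1$'s on the diagonal, whereas for symmetric totally balanced matrices the answer is always yes \cite{HHHL}.

Some questions remain. We have no reason to think that the base $8$ in Corollary~\ref{eth} is optimal. The polynomial in Theorem~\ref{semi} has large degree, and we do not have a forbidden subdigraph characterization in the semicomplete case. Finally, we do not know whether recognition is polynomial for digraphs with a bounded number of non-symmetric arcs.

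\end{document}
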